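\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short classification of Hadamard powers]
{A short proof of the classification of Hadamard powers preserving
Loewner positivity, monotonicity, and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam determined which entrywise powers
$x^\alpha$, $|x|^\alpha$, and $\sign(x)|x|^\alpha$ are Loewner positive,
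monotone, convex, super-additive, or sub-additive on positive
semidefinite matrices of given size and bounded rank. Their proof builds
on theorems of FitzGerald--Horn, Hiai, and Bhatia--Elsner. We prove the
whole classification from scratch, using only the Schur product theorem,
Schur complements, and one-variable calculus. All five properties are
tested on one family of matrices, and one Taylor expansion yields all
four critical exponents for the three kinds of powers at once. We also
correct two entries of the classification, from which the exponent $0$
was missing.
\end{abstract}
\maketitle

\section{Introduction and main results}

A function $f$ acts on a matrix $A=(a_{ij})$ entrywise by
$f[A]:=(f(a_{ij}))$. How this action interacts with positive
semidefiniteness is a classical question, which also comes up when
correlation matrices are regularized in statistics; see \cite{Khare}. Its
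starting point is the Schur product theorem: if $A$ and $B$ are positive
semidefinite, then so is $A\circ B:=(a_{ij}b_{ij})$. Positive integer
powers therefore preserve positivity in every dimension.

For other powers the dimension matters. FitzGerald and Horn \cite{FH}
proved that on $n\times n$ matrices with nonnegative entries, a
non-integer power $x^\alpha$ preserves positivity exactly when $\alpha$
exceeds the \emph{critical exponent} $n-2$. They also found the critical
exponent $n-1$ for monotonicity. Bhatia and Elsner \cite{BE} and Hiai
\cite{Hiai} allowed entries of both signs, and Hiai treated convexity as
well. Guillot, Khare, and Rajaratnam \cite{GKR} settled the remaining
exponents and added rank constraints and super/sub-additivity. The aim of
this paper is a short and self-contained proof of their theorem.

We use the notation of \cite{GKR}, with $\N=\{1,2,\dots\}$. For
$I\subset\R$, the real symmetric positive semidefinite $n\times n$
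matrices with entries in $I$ form the set $\bp_n(I)$, and those of rank
at most $k$ form $\bp_n^k(I)$. The inequality $A\ge B$ means that $A-B$
is positive semidefinite. A function $f:I\to\R$ is called
\begin{itemize}
\item \emph{positive} on $V\subset\bp_n(I)$ if $f[A]\ge0$ for $A\in V$;
\item \emph{monotone} on $V$ if $f[A]\ge f[B]$ for $A\ge B$ in $V$;
\item \emph{convex} on $V$ if
$f[\lambda A+(1-\lambda)B]\le\lambda f[A]+(1-\lambda)f[B]$ for $A\ge B$
in $V$ and $\lambda\in[0,1]$;
\item \emph{super-additive} on $V$ if $f[A+B]\ge f[A]+f[B]$ for
$A,B\in V$, and \emph{sub-additive} on $V$ if the reverse inequality
holds for $A,B\in V$.
\end{itemize}

\begin{definition}
A \emph{power} with exponent $\alpha\in\R$ is one of the functions
\[
f_\alpha(x)=x^\alpha \ \text{ on } I=[0,\infty),\qquad
\phi_\alpha(x)=|x|^\alpha \ \text{ on } I=\R,\qquad
\psi_\alpha(x)=\sign(x)|x|^\alpha \ \text{ on } I=\R,
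\]
each given the value $0$ at $x=0$. Throughout, $p$ is a power, $\alpha$
is its exponent, and $I$ is its domain. We call $p$ a \emph{monomial} if
$p(x)=x^d$ on all of $I$ for some $d\in\N$. For an integer $m\ge0$, we
call $p$ \emph{$m$-admissible} if it is a monomial or $\alpha\ge m$.
\end{definition}

Thus the exponents for which $f_\alpha$, $\phi_\alpha$, $\psi_\alpha$ are
$m$-admissible form the sets $\N\cup[m,\infty)$, $2\N\cup[m,\infty)$,
$(2\N-1)\cup[m,\infty)$, respectively.

\begin{theorem}[Main result]\label{Tmain}
Let $n\ge2$ and $1\le k\le n$. Table \ref{table} gives all $\alpha\in\R$
for which $f_\alpha$, $\phi_\alpha$, or $\psi_\alpha$ has each of the
five properties on $\bp_n^k(I)$.
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|c|}
\hline
Property & Range & $f_\alpha$ & $\phi_\alpha$ & $\psi_\alpha$\\
\hline\hline
Positivity & $k=1$ & $\R$ & $\R$ & $\R$\\
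 & $k\ge2$ & $\N\cup[n-2,\infty)$ & $2\N\cup[n-2,\infty)$
 & $(2\N-1)\cup[n-2,\infty)$\\ \hline
Monotonicity & $k=1$ & $[0,\infty)$ & $[0,\infty)$ & $[0,\infty)$\\
 & $k\ge2$ & $\N\cup[n-1,\infty)$ & $2\N\cup[n-1,\infty)$
 & $(2\N-1)\cup[n-1,\infty)$\\ \hline
Convexity & $k=1$ & $[1,\infty)$ & $[1,\infty)$ & $[1,\infty)$\\
 & $k\ge2$ & $\N\cup[n,\infty)$ & $2\N\cup[n,\infty)$
 & $(2\N-1)\cup[n,\infty)$\\ \hline
Super-additivity & $k\ge1$ & $\N\cup[n,\infty)$ & $2\N\cup[n,\infty)$
 & $(2\N-1)\cup[n,\infty)$\\ \hline
Sub-additivity & $n=2,\ k=1$ & $(-\infty,0]\cup\{1\}$ & $\emptyset$
 & $\{0,1\}$\\
 & $n=2,\ k=2$ & $\{0,1\}^*$ & $\emptyset$ & $\{0,1\}^*$\\
 & $n\ge3,\ k=1$ & $\{0,1\}$ & $\emptyset$ & $\{1\}$\\
 & $n\ge3,\ k\ge2$ & $\{1\}$ & $\emptyset$ & $\{1\}$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The classification. The two starred entries read $\{1\}$ in the
arXiv version of \cite{GKR}, which is incorrect (Remark \ref{Rfix}). All
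other entries are as stated there.}\label{table}
\end{table}

The proof in \cite{GKR} takes the properties and the kinds of powers one
at a time. It quotes the theorems of FitzGerald and Horn, and Hiai's
theorems relating monotonicity and convexity to derivatives. The integer
powers that are not monomials are handled by the cosine matrices of
\cite{BE}, a count of the zeros of Dirichlet polynomials, and separate
$3\times3$ examples. Super/sub-additivity further needs generalized
Vandermonde determinants and a Hessian computation.

Parts of the theorem have since been reproved. Jain \cite{Jain1,Jain2}
found individual rank two matrices that detect the positive and the
monotone powers, by means of Descartes-type rules of signs. Khare
\cite[Chapters 5, 8, 9]{Khare} gives a textbook account of the four
critical exponents of $x^\alpha$. Bouthat and Guillot \cite{BG} recover
the FitzGerald--Horn theorem from a criterion for general functions of
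matrices with positive entries. We know of no second proof of the whole
table.

Our proof is organized around one test. Let $\one$ be the all-ones
vector, let $J=\one\one^T$, and put
\begin{equation}\label{EK}
K(u):=p[J+uu^T]-J-p[uu^T],\qquad u\in(I\setminus\{0\})^n .
\end{equation}
We show that each of the following forces $K(u)\ge0$ for all such $u$:
positivity on $\bp_{n+2}^2(I)$, monotonicity on $\bp_{n+1}^2(I)$,
convexity on $\bp_n^2(I)$, and super-additivity on $\bp_n^1(I)$. In turn,
$K\ge0$ forces $p$ to be $n$-admissible, and admissibility gives back all
four properties with no rank constraint.

Several steps are borrowed. The induction for sufficiency is that of
FitzGerald and Horn \cite{FH}, extended to signed entries by Hiai
\cite{Hiai}. The integral argument for super-additivity and the Taylor
expansion of $K$ come from \cite[Section 5]{GKR}, which adapts \cite{FH}.
Cancelling a rank one Hadamard factor is a device from \cite{Hiai}. The
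closest earlier work is \cite[Section 3]{GKRgraphs}, where the bordered
matrix of Lemma \ref{Lborder}(2) is used to study matrices with
prescribed zeros, with the classification of \cite{GKR} as an input. A
similar bordering appears in \cite{Jain2}. What this paper adds is the
following.
\begin{itemize}
\item The order of deduction is reversed. In \cite{GKR},
super-additivity comes last and relies on the results for positivity.
Here one lemma about $K$ comes first, and no other counterexample is
needed for the critical exponents, apart from one $2\times2$ matrix.
\item That lemma uses only that $p$ is not a polynomial. Fractional
exponents, nonpositive exponents, and integer exponents of the wrong
parity thus form a single case. Cosine matrices, rules of signs, and
generalized Vandermonde determinants are not needed.
\item Convexity is reduced directly to $K\ge0$, with no regularity
theorem and no second derivatives.
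\item The sub-additivity of negative powers on $\bp_2^1([0,\infty))$ is
proved by a convex combination of two vectors in the plane, in place of
the Hessian computation.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{Spos} contains the lemma on $K$ and treats positivity and
monotonicity together. Convexity is the subject of Section \ref{Sconv},
and super/sub-additivity of Section \ref{Sadd}. Theorems \ref{Tpos},
\ref{Tconv}, and \ref{Tadd} together are Theorem \ref{Tmain}. Section
\ref{Send} has some closing comments.

\section{Classifying the powers that are Loewner positive or
monotone}\label{Spos}

We first record three facts used throughout. Every power is
multiplicative, with $p(0)=0$ and $p(1)=1$. Hence
\begin{equation}\label{Emult}
p[uu^T]=p[u]\,p[u]^T\ge0,\qquad p[bA]=p(b)\,p[A]\quad(b\ge0).
\end{equation}
Next, each of the five properties passes from $\bp_n^k(I)$ to smaller
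$k$, and also to smaller $n$ by padding matrices with zeros. Finally, let
$q$ denote the power $f_{\alpha-1}$, $\psi_{\alpha-1}$, or
$\phi_{\alpha-1}$ according as $p$ is $f_\alpha$, $\phi_\alpha$, or
$\psi_\alpha$. Then $p'=\alpha q$ away from $0$. If $\alpha\ge1$, then
$p$ is locally Lipschitz, so
\begin{equation}\label{Eint}
p[X+H]-p[X]=\alpha\int_0^1 H\circ q[X+tH]\,dt
\end{equation}
whenever $X$ and $X+H$ have entries in $I$. If $p$ is $m$-admissible with
$m\ge1$ and is not the identity, then $\alpha\ge1$ and $q$ is
$(m-1)$-admissible.

\begin{theorem}\label{Tpos}
Let $2\le k\le n$. On $\bp_n^k(I)$, a power is positive if and only if it
is $(n-2)$-admissible, and monotone if and only if it is
$(n-1)$-admissible. On $\bp_n^1(I)$, every power is positive, and a power
is monotone if and only if $\alpha\ge0$.
\end{theorem}

The proof rests on two lemmas. Part (2) of the first is needed only in
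Section \ref{Sadd}.

\begin{lemma}\label{Lkey}
Let $n\ge1$, and suppose $p$ is not a monomial.
\begin{enumerate}
\item If $K(u)\ge0$ for all $u\in(I\setminus\{0\})^n$, then $\alpha\ge n$.
\item If $K(u)\le0$ for all $u\in(I\setminus\{0\})^n$, then
$\binom{\alpha}{j}\le0$ for $1\le j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the polynomial of degree less than $n$ that agrees with $p$ at
$0,1,\dots,n-1$. A polynomial that vanishes at $0$ and equals $x^\alpha$
for $x>0$ is a monomial. So $p(y)\ne Q(y)$ for some $y\in I$, necessarily
nonzero. Put
\[
u:=(1,\dots,n-1,y)^T,\qquad w_j:=(u_1^j,\dots,u_n^j)^T\quad(1\le j<n),
\qquad w_n:=p[u].
\]
The vectors $w_1,\dots,w_n$ are linearly independent. Indeed, suppose
$\sum_j a_jw_j=0$. The polynomial $a_nQ(x)+\sum_{j<n}a_jx^j$ has degree
less than $n$ and vanishes at $0,1,\dots,n-1$, so it is zero. The last
coordinate of the relation now reads $a_n(p(y)-Q(y))=0$. Hence $a_n=0$,
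and then all $a_j=0$.

For small $\epsilon>0$ the entries of $J+\epsilon uu^T$ are positive, so
the binomial series and \eqref{Emult} give
\[
K(\sqrt\epsilon\,u)=\sum_{j=1}^{n-1}\binom{\alpha}{j}\epsilon^j\,w_jw_j^T
-\epsilon^\alpha\,w_nw_n^T+O(\epsilon^n).
\]
Let $c_1,\dots,c_n$ be the dual basis, so that $c_i^Tw_j=\delta_{ij}$.
Then
\[
c_n^TK(\sqrt\epsilon\,u)c_n=-\epsilon^\alpha+O(\epsilon^n),\qquad
c_j^TK(\sqrt\epsilon\,u)c_j=\binom{\alpha}{j}\epsilon^j+O(\epsilon^n)
\quad(j<n).
\]
Both assertions follow on letting $\epsilon\to0^+$.
\end{proof}

\begin{lemma}\label{Lborder}
Let $n,k\ge1$ (a bound $k\ge n$ on the rank being no constraint).
\begin{enumerate}
\item If $p$ is monotone on $\bp_n^k(I)$, then it is positive on
$\bp_{n+1}^k(I)$.
\item If $p$ is positive on $\bp_{n+2}^2(I)$, then $K(u)\ge0$ for all
$u\in(I\setminus\{0\})^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $A\in\bp_{n+1}^k(I)$, let $z\in I^{n+1}$ be its last column
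divided by $\sqrt{a_{n+1,n+1}}$, or $z=0$ if that column is zero. Then
$A$ and $zz^T$ have the same last row and column, and $A\ge zz^T$ by the
Schur complement criterion. Their leading $n\times n$ blocks lie in
$\bp_n^k(I)$. By monotonicity, $p[A]-p[zz^T]$ is a positive semidefinite
block bordered by zeros. Hence $p[A]\ge p[zz^T]\ge0$.

(2) The Gram matrix $G$ of the vectors
$(1,0),(0,1),(1,u_1),\dots,(1,u_n)$ lies in $\bp_{n+2}^2(I)$, and
\[
p[G]=\begin{pmatrix}1&0&\one^T\\0&1&p[u]^T\\
\one&p[u]&p[J+uu^T]\end{pmatrix}.
\]
The Schur complement of the leading $2\times2$ identity block is $K(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpos}]
\textbf{Sufficiency.}
We show by induction on $m\ge0$ that every $m$-admissible power is
monotone on $\bp_{m+1}(I)$. By Lemma \ref{Lborder}(1), it is then also
positive on $\bp_{m+2}(I)$. For $m=0$, the claim says that $p$ is
nondecreasing on $[0,\infty)$ when $\alpha\ge0$, which is clear. Let
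$m\ge1$; we may assume $p$ is not the identity. Then $q$ is
$(m-1)$-admissible, hence positive on $\bp_{m+1}(I)$. For $A\ge B$ in
$\bp_{m+1}(I)$, formula \eqref{Eint} and the Schur product theorem give
\[
p[A]-p[B]=\alpha\int_0^1(A-B)\circ q[(1-t)B+tA]\,dt\ge0 .
\]

\noindent\textbf{Necessity.}
Suppose $p$ is positive on $\bp_n^2(I)$. If $n\ge3$, then $p$ is
$(n-2)$-admissible by Lemmas \ref{Lborder}(2) and \ref{Lkey}(1). If
$n=2$, the matrix
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ gives
$2^\alpha\ge1$, so $\alpha\ge0$. Suppose next that $p$ is monotone on
$\bp_n^2(I)$. By Lemma \ref{Lborder}(1) it is positive on
$\bp_{n+1}^2(I)$, and therefore $(n-1)$-admissible.

\smallskip\noindent\textbf{Rank one.}
Positivity is \eqref{Emult}. If $A\ge B\ge0$ and $A$ has rank at most
one, then $\ker A\subset\ker B$, so $B=bA$ with $b\in[0,1]$. By
\eqref{Emult}, monotonicity thus means that $p(b)\le1$ for all
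$b\in[0,1]$, that is, $\alpha\ge0$.
\end{proof}

\section{Classifying the powers that are Loewner convex}\label{Sconv}

The critical exponent $n$ for convexity is due to Hiai \cite{Hiai}, and
the full sets of exponents to \cite{GKR}. We obtain both from
\eqref{Eint} and Lemma \ref{Lkey}.

\begin{theorem}\label{Tconv}
Let $2\le k\le n$. A power is convex on $\bp_n^k(I)$ if and only if it is
$n$-admissible. It is convex on $\bp_n^1(I)$ if and only if $\alpha\ge1$.
\end{theorem}

\begin{proof}
\textbf{Rank one.}
Writing $B=bA$ as above, convexity means that
$p(\lambda+(1-\lambda)b)\le\lambda+(1-\lambda)p(b)$ for all
$\lambda,b\in[0,1]$. This holds if $\alpha\ge1$, and fails at $b=0$,
$\lambda=1/2$ if $\alpha<1$.

\smallskip\noindent\textbf{Sufficiency.}
Let $p$ be $n$-admissible and not the identity. Then $q$ is monotone on
$\bp_n(I)$ by Theorem \ref{Tpos}. For $A\ge B$ in $\bp_n(I)$, $H:=A-B$,
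and $\lambda\in[0,1]$, formula \eqref{Eint} and the Schur product theorem
give
\[
p[B+\lambda H]-p[B]=\lambda\alpha\int_0^1H\circ q[B+t\lambda H]\,dt
\le\lambda\alpha\int_0^1H\circ q[B+tH]\,dt=\lambda\,(p[A]-p[B]).
\]

\noindent\textbf{Necessity.}
Let $p$ be convex on $\bp_n^2(I)$. By the rank one case, $\alpha\ge1$.
Fix $u\in(I\setminus\{0\})^n$ and put $U:=uu^T$. For all but finitely
many $t\in(0,1)$, the matrix $tJ+U$ has no zero entry; fix such a $t$.
The matrices $tJ+sU$, $0\le s\le1$, lie in $\bp_n^2(I)$ and increase with
$s$. So for each $c\in\R^n$, the function $s\mapsto c^Tp[tJ+sU]c$ is
convex on $[0,1]$, and it is differentiable at both endpoints. Comparing
these two derivatives gives
\[
U\circ\bigl(q[tJ+U]-q[tJ]\bigr)\ge0 .
\]
The Hadamard product with $U$ is congruence by the invertible matrix
$\operatorname{diag}(u)$, so $q[tJ+U]\ge q[tJ]$. Applying \eqref{Eint}
with $H=J$ and $X=U,\,0$, we get
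\[
K(u)=\alpha\int_0^1\bigl(q[U+tJ]-q[tJ]\bigr)\,dt\ge0 .
\]
By Lemma \ref{Lkey}(1), $p$ is $n$-admissible.
\end{proof}

\section{Classifying the powers that are Loewner
super/sub-additive}\label{Sadd}

These two properties were introduced for entrywise powers in \cite{GKR}.
Put
\[
D(A,B):=p[A]+p[B]-p[A+B],\qquad\text{so that}\qquad D(J,uu^T)=-K(u).
\]

\begin{theorem}\label{Tadd}
Let $n\ge2$ and $1\le k\le n$.
\begin{enumerate}
\item A power is super-additive on $\bp_n^k(I)$ if and only if it is
$n$-admissible.
\item The sub-additive powers on $\bp_n^k(I)$ are the identity
($f_1$ or $\psi_1$) and the following:
\begin{enumerate}
\item $f_0$, if $n=2$ or $k=1$;
\item $\psi_0$, if $n=2$;
\item $f_\alpha$ with $\alpha<0$, if $(n,k)=(2,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The identity has both properties, so assume $p$ is not the identity.

\smallskip\noindent\textbf{(1) Super-additivity.}
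If $p$ is super-additive on $\bp_n^1(I)$, then $K\ge0$, and $p$ is
$n$-admissible by Lemma \ref{Lkey}(1). Conversely, if $p$ is
$n$-admissible, then $q$ is monotone on $\bp_n(I)$. For
$A,B\in\bp_n(I)$ we get
\[
p[A+B]-p[A]=\alpha\int_0^1B\circ q[A+tB]\,dt
\ge\alpha\int_0^1B\circ q[tB]\,dt=p[B].
\]

\noindent\textbf{(2) Sub-additivity: necessity.}
Let $p$ be sub-additive on $\bp_n^k(I)$. We have
$D(A,A)=(2-2^\alpha)\,p[A]$, and $A=J$ shows that $\alpha\le1$. So $p$ is
not a monomial. Lemma \ref{Lkey}(2) gives $\alpha\le0$, and if $n\ge3$
also $\alpha(\alpha-1)\le0$, that is, $\alpha=0$. The formula for
$D(A,A)$ now shows that $p$ is positive on $\bp_n^k(I)$. If $k\ge2$,
Theorem \ref{Tpos} then forces $n=2$ and $\alpha=0$. Hence either
$\alpha=0$ with $n=2$ or $k=1$, or else $\alpha<0$ with $(n,k)=(2,1)$.

The remaining candidates not listed in (a)--(c) are excluded because
$-K(u)\not\ge0$ for the following vectors $u$.
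\begin{itemize}
\item For $\phi_\alpha$ with $\alpha\le0$, take $u=(1,-1)^T$. The
diagonal entries of $-K(u)$ are $2-2^\alpha$ and the off-diagonal entries
are $2$, so the determinant is negative.
\item For $\psi_\alpha$ with $\alpha<0$, take $u=(1,-t)^T$ and let
$t\to1^-$. The diagonal of $-K(u)$ stays bounded, while the off-diagonal
entry $1-t^\alpha-(1-t)^\alpha$ does not.
\item For $\psi_0$ with $n\ge3$, take $u=(1,2,-1)^T$. Then
$-K(u)=\left(\begin{smallmatrix}1&1&0\\1&1&1\\0&1&1\end{smallmatrix}\right)$
has determinant $-1$.
\end{itemize}

\noindent\textbf{Sub-additivity: sufficiency.}
Write $D=(d_{ij})$ for $D(A,B)$. Since $p(0)=0$, we have $d_{ij}=0$
whenever $a_{ij}b_{ij}=0$.

\smallskip\noindent\textbf{Case (a).}
Here $D=f_0[A]\circ f_0[B]$, and both factors are positive semidefinite
by Theorem \ref{Tpos}.

\smallskip\noindent\textbf{Case (b).}
Here $|d_{12}|\le1$ and $d_{11},d_{22}\in\{0,1\}$. If $d_{12}\ne0$, then
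$a_{12}b_{12}\ne0$. In that case $A$ and $B$ have positive diagonals, so
$d_{11}=d_{22}=1$. Either way $D\ge0$.

\smallskip\noindent\textbf{Case (c).}
Let $A=uu^T$ and $B=vv^T$ with $u,v\in[0,\infty)^2$. Since $p$ decreases
on $(0,\infty)$, all entries of $D$ are nonnegative. If $u$ or $v$ has a
zero entry, then $D$ is diagonal and we are done. Otherwise we may assume
that $u_i^2+v_i^2=1$ for $i=1,2$, because multiplying the pair
$(u_i,v_i)$ by a positive number changes $D$ by a diagonal congruence.

All entries of $x:=p[u]$ and $y:=p[v]$ now exceed $1$. The differences
$x_1-x_2$ and $y_1-y_2$ have opposite signs or are both zero. So some
convex combination of $x$ and $y$ equals $r\one$ with $r>1$. Hence
$|c^T\one|\le\max(|c^Tx|,|c^Ty|)$ for every $c\in\R^2$, and therefore
\[
M:=xx^T+yy^T-J\ge0 .
\]
The matrix $A+B\ge0$ has unit diagonal, so its off-diagonal entry lies in
$(0,1]$, where $p\ge1$. Thus $D=xx^T+yy^T-p[A+B]$ has the same diagonal
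as $M$, and $0\le d_{12}\le m_{12}$. It follows that $D\ge0$.
\end{proof}

\begin{remark}\label{Rfix}
Cases (a) and (b) show that $f_0$ and $\psi_0$ are sub-additive on all of
$\bp_2(I)$, which explains the stars in Table \ref{table}. In \cite{GKR},
the exponents $\alpha<1$ are excluded for $k\ge2$ on the ground that they
do not preserve positivity. For $n=2$, however, every $\alpha\ge0$ does
preserve it. The stated conclusion remains true for $0<\alpha<1$, by
Lemma \ref{Lkey}(2), but not for $\alpha=0$.
\end{remark}

\section{Concluding remarks}\label{Send}

The proof accounts for the spacing of the critical exponents $n-2$,
$n-1$, $n$, $n$. Each comes from the same condition $K\ge0$, and
positivity, monotonicity, convexity, and super-additivity need two, one,
zero, and zero extra rows to detect it. It also shows why ranks above two
make no difference: the test involves only the rank one matrices $J$ and
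$uu^T$.

The counterexamples are explicit. Suppose $\alpha>0$ and $p$ is not a
monomial. Take $u$ as in Lemma \ref{Lkey} with
$n=\lfloor\alpha\rfloor+1$, and border $J+\epsilon uu^T$ as in Lemma
\ref{Lborder}(2). For small $\epsilon$ this gives a rank two matrix of
order $\lfloor\alpha\rfloor+3$ whose positivity $p$ destroys. By Theorem
\ref{Tpos} no smaller order is possible, which recovers the answer given
in \cite{GKR} to a question of Bhatia and Elsner \cite{BE}. Our argument
does not yield the finer results of Jain \cite{Jain1,Jain2} on the
inertia of the powers of one fixed matrix.

\end{document}
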